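\documentclass[10pt,oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{cor*}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{parn}{}[subsection]

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Spec}{\mathrm{Spec}}

\begin{document}

\title{Contractible algebraic spaces of dimension three need not be affine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Fujita, smooth acyclic complex surfaces are affine, and this is known to fail from dimension $4$ on. We show that for algebraic spaces it already fails in dimension $3$. Over any field, we construct a smooth separated three-dimensional algebraic space which is $\A^1$-contractible and contains a projective line. Over $\C$, it is contractible in the Euclidean topology. We also prove that a smooth separated $\Q$-acyclic complex algebraic space of dimension $3$ with finitely generated ring of regular functions is a small resolution of an affine variety. In particular, a smooth $\Q$-acyclic complex variety of dimension $3$ is affine if and only if its ring of regular functions is finitely generated.
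\end{abstract}

\maketitle

\section*{Introduction}

Smooth contractible complex varieties other than affine spaces have been studied since Ramanujam \cite{Ram71} found the first one, a surface, in 1971. A basic structural result about them is due to Fujita \cite{Fuj82}: a smooth complex surface with the rational homology of a point is affine. The statement also covers smooth separated algebraic spaces of dimension $2$, because these are schemes. Its counterpart for $\A^1$-contractible surfaces over an arbitrary field was recently established by Dubouloz, Madhavan Vijayalakshmi and {\O}stv{\ae}r \cite[Proposition 3.13]{DMO26}.

In dimension $4$, the theorem fails in two ways. Winkelmann \cite{Win90} found a free $\mathbb{G}_a$-action on $\A^5$ whose quotient is the complement of a subvariety of codimension $2$ in a smooth affine quadric. Deveney and Finston \cite{DF95} then found one whose quotient is a separated algebraic space but not a scheme. Both quotients are contractible. Asok and Doran \cite{AD07} turned such quotients into a systematic source of non-affine $\A^1$-contractible varieties in all dimensions $\geq4$.

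Dimension $3$ falls between these results. Many contractible threefolds are known, some of them even $\A^1$-contractible \cite{DF18}, and we refer to the surveys \cite{Zai95,AO19} for their constructions. But all of them are affine. To our knowledge, it has remained undecided, both for varieties and for algebraic spaces, whether Fujita's theorem extends to this dimension. Our main result settles the question for algebraic spaces:

\begin{thmA}
Let $k$ be a field and let $Y\subset\A^4_k$ be the nodal hypersurface with equation
\[
uv=y^2-xy-x^3.
\]
There exists a smooth separated algebraic space $\X$ of finite type over $k$ and a proper morphism $\sigma:\X\to Y$ with the following properties:

a) The morphism $\sigma$ is an isomorphism outside the origin, and its fiber over the origin is $\PP^1_k$.

b) The space $\X$ is $\A^1$-contractible. If $k=\C$, the complex manifold $\X(\C)$ is contractible.

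c) The space $\X$ is not a scheme.
\end{thmA}

So the least dimension of a smooth separated contractible algebraic space which is not affine is exactly $3$. Over an infinite field, our construction yields examples with any prescribed finite number of complete curves. That small resolutions of factorial nodal threefolds are not schemes, and may carry null-homologous curves, is classical (see for instance \cite{Wer22}). The point of Theorem A is that the exceptional curve can cancel all the topology of the singular threefold. The presence of this curve makes $\X$ quite different from the four-dimensional examples above:

\begin{cor*}
The tangent bundle of $\X$ is not stably trivial, and $\X$ is not the base of a torsor with quasi-affine total space under a split unipotent $k$-group. For $k=\C$, the contractible manifold $\X(\C)$ is holomorphically convex, but neither Stein nor K\"ahler.
\end{cor*}

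\begin{proof}
Let $C\simeq\PP^1_k$ be the exceptional curve. The restriction of the tangent bundle of $\X$ to $C$ contains $T_C\simeq\OO(2)$, which does not embed in a trivial bundle. Since $H^1(C,\OO_C)=0$, every torsor under a split unipotent group has a section over $C$, so its total space contains a complete curve. Finally, $\X(\C)$ is proper over a Stein space and contains the compact curve $C(\C)$, whose homology class is zero.
\end{proof}

Our second result shows that, under a finiteness hypothesis, every three-dimensional counterexample to Fujita's theorem has this shape. A complex algebraic space is called \emph{$\Q$-acyclic} if it has the rational homology of a point.

\begin{thmB}
Let $X$ be a smooth separated $\Q$-acyclic algebraic space of finite type over $\C$, of dimension $3$. If $\Gamma(X,\OO_X)$ is finitely generated, then the canonical morphism $\pi:X\to\Spec(\Gamma(X,\OO_X))$ is proper and birational, and its exceptional locus is a finite, possibly empty, union of complete curves. It is an isomorphism if and only if $X$ is a scheme.
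\end{thmB}

In particular, Winkelmann's example has no analogue in dimension $3$, even inside a singular affine variety:

\begin{cor*}
A smooth $\Q$-acyclic complex variety of dimension $3$ is affine if and only if its ring of regular functions is finitely generated. If $Z$ is a nonempty closed subset of codimension $\geq2$ in a complex affine threefold $Y$ and $Y\setminus Z$ is smooth, then $Y\setminus Z$ is not $\Q$-acyclic.
\end{cor*}

\begin{proof}
The first assertion is immediate from Theorem B. For the second, we may replace $Y$ by its normalization. Then $Y\setminus Z$ has the same regular functions as $Y$, and it is not affine.
\end{proof}

We do not settle the question for varieties completely. By the Corollary, what remains is to decide whether the ring of regular functions of a smooth $\Q$-acyclic threefold can fail to be finitely generated, and this is not addressed here.\\

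The idea behind Theorem A is the following. The function $x=y_0^2-y_0-u_0v_0$ fibers $\A^3$ in affine quadrics. The fiber over $0$ is an $\A^1$-bundle over $\PP^1$ in two ways, one for each ruling, and collapsing one ruling should not change the homotopy type. The two rulings are exchanged by monodromy around $x=-1/4$, so neither extends over a Zariski neighborhood of $0$. They do extend over a Nisnevich neighborhood. This is enough to perform the collapse in the category of algebraic spaces, and to compare homotopy types: we obtain a birational morphism $\A^3\to\X$ which is an $\A^1$-weak equivalence. The local model is Atiyah's simultaneous resolution \cite{Ati58}, in the matrix form of Grothendieck and Springer, and the use of algebraic spaces to globalize it goes back to Artin \cite{Art74}.

Theorem B rests on a purity statement for the set of points over which a birational morphism is not proper. For polynomial maps, such purity is a result of Jelonek \cite{Jel93}. Here the source is not known to be affine, and we use instead the vanishing of two of its Betti numbers, together with the Hodge index theorem.\\

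The article is divided into four sections. The first one collects facts on algebraic spaces and two gluing lemmas. Theorem A is proved in the second. The third contains the purity statement, from which Theorem B is deduced in the fourth.

\section{Recollection on algebraic spaces and their homotopy types}

\subsection{Schematic points and completions}

All schemes and algebraic spaces below are separated and of finite type over a field $k$.

\begin{parn}\label{par:schematic}
Such an algebraic space is a scheme outside a closed subset of codimension at least $2$ \cite[Tag 0ADD]{Stacks}. In particular, every prime divisor meets an affine open subscheme.
\end{parn}

\begin{parn}\label{par:completion}
Suppose that $k=\C$. Let $X$ be a smooth connected algebraic space with a morphism to a projective variety $\overline{Y}$. By Nagata's compactification theorem \cite{CLO12} and resolution of singularities, $X$ is the complement of a divisor $D$ in a smooth proper connected algebraic space $M$ to which the morphism extends. By Chow's lemma \cite[IV.3.1]{Knu71} and resolution again, there is a birational morphism $\mu:M'\to M$ with $M'$ a smooth projective variety.

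Cohomology of complex algebraic spaces is taken for the Euclidean topology, with rational coefficients unless otherwise stated. If $\dim X=3$, Poincar\'e duality identifies the dual of $H^{5-i}(X)$ with the last term of the exact sequence
\begin{equation}\label{eq:boundary}
H^i(M)\longrightarrow H^i(D)\longrightarrow H^{i+1}_c(X).
\end{equation}
\end{parn}

\subsection{Gluing along a Nisnevich neighborhood}

\begin{parn}
An algebraic space over $k$ represents a Nisnevich sheaf on the category of smooth $k$-schemes, hence an object of the $\A^1$-homotopy category of Morel and Voevodsky \cite{MV99}. It is called \emph{$\A^1$-contractible} if its structure morphism is an $\A^1$-weak equivalence. Zariski locally trivial $\A^1$-bundles over smooth schemes are $\A^1$-weak equivalences.
\end{parn}

\begin{parn}\label{par:nisnevich}
Let $S$ be a smooth curve over $k$, let $Z\subset S$ be a finite set of rational points and let $U=S\setminus Z$. Let $e:T\to S$ be an \'etale morphism which induces an isomorphism $e^{-1}(Z)\simeq Z$. Base changes over $S$ are denoted by subscripts.
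\end{parn}

\begin{lem}\label{lem:gluing}
Let $Y$ be an $S$-scheme and let $\tau:W\to Y_T$ be a proper morphism of schemes which is an isomorphism over $U$. Then there exists a proper morphism of algebraic spaces $\sigma:X\to Y$ which is an isomorphism over $U$ and whose base change to $T$ is $\tau$.

Furthermore, let $\psi:A\to Y$ be a morphism of schemes. Every lift of $\psi_T$ to $W$ is the base change of a lift $\varphi:A\to X$ of $\psi$.
\end{lem}

\begin{proof}
We define a descent datum on $Y_U\sqcup W$ for the \'etale covering $Y_U\sqcup Y_T\to Y$. Over $U$, it is given by $\tau$. Since $e$ is \'etale and is an isomorphism over $Z$, the scheme $T\times_ST$ is the union of two open subsets: the inverse image of $U$ and the diagonal. Over the diagonal we take the identity. The two definitions agree on the intersection. The cocycle condition holds because $T\times_ST\times_ST$ is likewise covered by the inverse image of $U$ and the small diagonal.

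\'Etale descent is effective for algebraic spaces, and properness is \'etale local on the target. This gives $\sigma$. A lift of $\psi_T$ and the unique lift of $\psi_U$ are compatible with the descent datum on each of the above open subsets, so they descend as well.
\end{proof}

\begin{lem}\label{lem:equivalence}
Let $\varphi:A\to X$ be an $S$-morphism between algebraic spaces smooth over $k$, which is an isomorphism over $U$. Suppose that there exist a smooth $T$-scheme $B$ and $T$-morphisms $p:A_T\to B$ and $q:X_T\to B$ which are Zariski locally trivial $\A^1$-bundles and satisfy $q\circ\varphi_T=p$. Then $\varphi$ is an $\A^1$-weak equivalence. If $k=\C$, it induces a homotopy equivalence $A(\C)\to X(\C)$.
\end{lem}

\begin{proof}
Put $V=T\times_SU$. By \cite[\S3, Lemma 1.6]{MV99}, $S$ is the pushout of $U\leftarrow V\rightarrow T$ in the category of Nisnevich sheaves. Colimits in a topos commute with base change, so $A$ and $X$ are the pushouts of
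\[
A_U\leftarrow A_V\rightarrow A_T\qquad\textrm{and}\qquad X_U\leftarrow X_V\rightarrow X_T
\]
respectively. The right-hand arrows are monomorphisms, so these are homotopy pushouts. The morphisms $\varphi_U$ and $\varphi_V$ are isomorphisms, and $\varphi_T$ is an $\A^1$-weak equivalence because $p$ and $q$ are. Hence $\varphi$ is one too.

Now let $k=\C$. Choose a disjoint union $\Delta\subset S(\C)$ of small open discs around the points of $Z$, over which $e$ has a holomorphic section. Pulling back by this section, we see that over $\Delta$ the map $\varphi$ is a map between two bundles with fiber $\C$ over the same base. So it is a homotopy equivalence over $\Delta$. It is a homeomorphism over $U(\C)$ and over $\Delta\cap U(\C)$. Since $\Delta$ and $U(\C)$ form an open covering of $S(\C)$, the map $A(\C)\to X(\C)$ is a weak homotopy equivalence \cite[Corollary 4K.2]{Hat02}. Both spaces being manifolds, it is a homotopy equivalence.
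\end{proof}

\section{Contractible small resolutions}

\subsection{The local model}

\begin{parn}
Let $T$ be a smooth $k$-scheme and let $\delta\in\Gamma(T,\OO_T)$. We denote by $N_\delta$ the $T$-scheme of $2\times2$ matrices $m$ with $\mathrm{tr}(m)=\delta$ and $\det(m)=0$. We denote by $\widetilde{N}_\delta$ the $T$-scheme of pairs $(m,\ell)$, where $\ell\subset\OO^2$ is a sub-bundle of rank $1$ and $m:\OO^2\to\OO^2$ is an endomorphism of trace $\delta$ which factors through $\ell$. There are two projections
\[
\tau_\delta:\widetilde{N}_\delta\to N_\delta\qquad\textrm{and}\qquad q_\delta:\widetilde{N}_\delta\to\PP^1_T.
\]
\end{parn}

\begin{lem}\label{lem:model}
The morphism $q_\delta$ is a Zariski locally trivial $\A^1$-bundle, so that $\widetilde{N}_\delta$ is smooth. The morphism $\tau_\delta$ is projective and is an isomorphism over the open subset $\{m\neq0\}$. Its fiber over a point where $m=0$ is a projective line. In particular, $\tau_\delta$ is an isomorphism wherever $\delta$ is invertible.
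\end{lem}

\begin{proof}
The trace of a homomorphism $m:\OO^2\to\ell\subset\OO^2$ is the scalar by which it acts on $\ell$. So $\widetilde{N}_\delta$ is the inverse image of the section $\delta$ under the surjection in the exact sequence of vector bundles on $\PP^1_T$
\[
0\to\mathcal{H}om(\OO^2/\ell,\ell)\to\mathcal{H}om(\OO^2,\ell)\to\mathcal{H}om(\ell,\ell)=\OO\to0.
\]
It is therefore a torsor under a line bundle. Next, $\widetilde{N}_\delta$ is closed in $N_\delta\times\PP^1$, so $\tau_\delta$ is projective. Where $m\neq0$, the image of $m$ is a sub-bundle of rank $1$ and $\ell$ must be equal to it. Where $m=0$, there is no condition on $\ell$.
\end{proof}

\subsection{The global construction}

\begin{parn}\label{par:data}
Let $r\geq1$ and let $\theta_1,\ldots,\theta_r\in k$ be elements such that $2\theta_i\neq1$ and such that the values $x_i=\theta_i^2-\theta_i$ are pairwise distinct. Put $P=\prod_{i=1}^r(x-x_i)$, and let $Y_P\subset\A^4_k$ be the hypersurface
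\[
uv=y^2-Py-xP^2.
\]
We view $Y_P$ as a scheme over $S=\Spec(k[x])$, and we let $o_i\in Y_P$ be the point with $x=x_i$ and $y=u=v=0$. The hypersurface of Theorem A corresponds to $r=1$ and $\theta_1=0$.

We also view $A=\A^3_k=\Spec(k[y_0,u_0,v_0])$ as an $S$-scheme, by setting $x=y_0^2-y_0-u_0v_0$. The formulas
\[
y=Py_0,\qquad u=Pu_0,\qquad v=Pv_0
\]
define an $S$-morphism $\psi:A\to Y_P$. It is an isomorphism over $U=S\setminus Z$, where $Z=\{x_1,\ldots,x_r\}$.
\end{parn}

Theorem A is a special case of the following statement.

\begin{prop}\label{prop:construction}
There exists a smooth separated algebraic space $\X_P$ and a factorization
\[
\psi:\A^3_k\stackrel{\varphi}{\longrightarrow}\X_P\stackrel{\sigma}{\longrightarrow}Y_P
\]
with the following properties:

a) The morphism $\sigma$ is proper, it is an isomorphism outside $o_1,\ldots,o_r$, and each $C_i=\sigma^{-1}(o_i)$ is isomorphic to $\PP^1_k$.

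b) The morphism $\varphi$ is an $\A^1$-weak equivalence. For $k=\C$, it is also a homotopy equivalence.

c) No point of $C_i$ has an open neighborhood in $\X_P$ which is a scheme.
\end{prop}

\begin{proof}
Let $T\subset\Spec(k[\theta])$ be the open subset where $(1-2\theta)\prod_i(\theta-1+\theta_i)$ does not vanish, and define $e:T\to S$ by $x=\theta^2-\theta$. This morphism is \'etale. The solutions of $\theta^2-\theta=x_i$ are $\theta_i$ and $1-\theta_i$. By our assumptions, the first one lies in $T$ and the second one does not. So we are in the situation of \S\ref{par:nisnevich}.

Over $T$, we have $y^2-Py-xP^2=(y-\theta P)(y-(1-\theta)P)$. Put $\delta_0=1-2\theta$ and $\delta=P\delta_0$. The matrices
\[
m=\begin{pmatrix}y-\theta P&u\\-v&(1-\theta)P-y\end{pmatrix}\qquad\textrm{and}\qquad m_0=\begin{pmatrix}y_0-\theta&u_0\\-v_0&1-\theta-y_0\end{pmatrix}
\]
have traces $\delta$ and $\delta_0$. The vanishing of their determinants is the equation of $(Y_P)_T$ and of $A_T$ respectively. They thus define isomorphisms $(Y_P)_T\simeq N_\delta$ and $A_T\simeq N_{\delta_0}$, under which $\psi_T$ becomes $m_0\mapsto Pm_0$.

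The function $\delta$ is invertible over $U$. By Lemmas \ref{lem:model} and \ref{lem:gluing}, $\tau_\delta$ is the base change of a proper morphism $\sigma:\X_P\to Y_P$ which is an isomorphism over $U$. The space $\X_P$ is separated, being proper over an affine scheme. It is smooth, having an \'etale covering by the smooth schemes $(Y_P)_U\simeq A_U$ and $\widetilde{N}_\delta$. The matrix $m$ vanishes exactly at the points lying over the $o_i$, and there is a single such point, rational over $k$, for each $i$. So a) follows from Lemma \ref{lem:model}.

Since $\delta_0$ is invertible on $T$, we have $A_T\simeq\widetilde{N}_{\delta_0}$. The morphism
\[
\widetilde{N}_{\delta_0}\to\widetilde{N}_\delta,\qquad(m_0,\ell)\mapsto(Pm_0,\ell)
\]
lifts $\psi_T$. By Lemma \ref{lem:gluing}, it comes from a lift $\varphi:A\to\X_P$ of $\psi$, which is an isomorphism over $U$. By construction, $q_\delta\circ\varphi_T=q_{\delta_0}$. So b) follows from Lemma \ref{lem:equivalence}, applied with $B=\PP^1_T$.

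For c), we first check that $Y_P$ is factorial. The polynomial $y^2-Py-xP^2$ is irreducible in $k[x,y]$, because $\theta^2-\theta=x$ has no solution in $k(x)$. So $u$ is a prime element of $\Gamma(Y_P,\OO_{Y_P})$. The localization at $u$ is the factorial ring $k[x,y,u^{\pm1}]$, and Nagata's criterion applies.

Now suppose that some affine open subscheme $V$ of $\X_P$ meets $C_i$. Choose a regular function on $V$ which vanishes at a closed point of $C_i\cap V$ but not on all of $C_i\cap V$. The closure of a suitable component of its zero locus is a prime divisor $E$ on $\X_P$ which meets $C_i$ and does not contain it. The prime divisor $\sigma(E)$ is the divisor of a regular function $g$ on $Y_P$. Since $\sigma$ contracts no divisor, $E$ is the zero locus of $g\circ\sigma$. But $g\circ\sigma$ is constant on $C_i$, a contradiction.
\end{proof}

\section{Purity of the non-properness locus}

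From now on, $k=\C$. The \emph{non-properness locus} of a morphism $\pi:X\to Y$ is the complement of the largest open subset of $Y$ over which $\pi$ is proper. We say that $\pi$ \emph{contracts} a prime divisor $E$ if $\dim\pi(E)<\dim E$. The goal of this section is the following result.

\begin{prop}\label{prop:purity}
Let $X$ be a smooth connected algebraic space of dimension $3$ with $H^3(X)=H^5(X)=0$. Let $\pi:X\to Y$ be a birational morphism to a normal affine variety which contracts no divisor. Then every irreducible component of the non-properness locus of $\pi$ has dimension $2$.
\end{prop}

We first attach a cohomology class on a completion of $X$ to a hypothetical component of smaller dimension. We then show that this class violates the Hodge index theorem.

\subsection{A cohomology class attached to a curve at infinity}

\begin{parn}\label{par:setup}
Let $\overline{Y}$ be a normal projective completion of $Y$ such that $H=\overline{Y}\setminus Y$ is the support of a hyperplane section. Let $\overline{\pi}:M\to\overline{Y}$, $D=M\setminus X$ and $\mu:M'\to M$ be as in \S\ref{par:completion}. The morphism $\overline{\pi}$ is surjective, and its fibers are connected by Zariski's main theorem.

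Put $B=\overline{\pi}(D)$. Since $\overline{\pi}^{-1}(H)\subset D$, the closed set $B$ contains $H$. It has dimension $2$, and the non-properness locus of $\pi$ is $B\cap Y$. Since $H^5(X)=0$, the sequence \eqref{eq:boundary} for $i=0$ shows that $D$ is connected. So $B$ is connected, and it has no isolated point. It remains to exclude components of dimension $1$. We assume from now on that a curve $Z$ is an irreducible component of $B$.
\end{parn}

\begin{lem}\label{lem:curves}
Every irreducible curve in $M$ which is mapped onto $Z$ is contained in $D$.
\end{lem}

\begin{proof}
It suffices to show that each irreducible component $F$ of $\overline{\pi}^{-1}(Z)$ which dominates $Z$ lies in $D$. If $\dim F=2$, this holds because $\pi$ contracts no divisor. If $\dim F=1$, a general point of $F$ is isolated in its fiber. That fiber is connected, so it consists of this point alone. It meets $D$ because $Z\subset\overline{\pi}(D)$. Hence $F\subset D$.
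\end{proof}

\begin{parn}\label{par:class}
Choose a smooth point $z$ of $Z$ lying on no other component of $B$. Near $z$, the space $B$ is a disc. Let $\alpha\in H^2(B)$ be the image of the orientation class in $H^2(B,B\setminus\{z\})$. Then $\alpha$ has degree $1$ on $Z$ and restricts to zero on $H$. Moreover $\alpha^2=0$, because $H^4(B,B\setminus\{z\})=0$.

Since $H^3(X)=0$, the sequence \eqref{eq:boundary} for $i=2$ provides a class $\beta\in H^2(M)$ whose restriction to $D$ is the pull-back of $\alpha$. We put
\[
g=\overline{\pi}\circ\mu:M'\to\overline{Y},\qquad\gamma=\mu^*\beta,\qquad h=c_1(g^*\OO_{\overline{Y}}(1)).
\]
\end{parn}

\begin{lem}\label{lem:class}
The class $\gamma\in H^2(M')$ has the following properties:

a) We have $\gamma\cup h=0$, and $\gamma$ is of type $(1,1)$.

b) For every prime divisor $E\subset M'$ contracted by $g$, we have $\gamma^2\cdot E=0$.

c) For every irreducible curve $\Gamma\subset M'$ with $g(\Gamma)=Z$, we have $\gamma\cdot\Gamma>0$.
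\end{lem}

\begin{proof}
The class $h$ is that of a divisor supported on $g^{-1}(H)$. The class $\gamma$ restricts to zero on this set, since $\overline{\pi}^{-1}(H)\subset D$ and $\alpha|_H=0$. So $\gamma\cup h=0$.

Let $\omega$ be the holomorphic $2$-form which represents the $(2,0)$-component of $\gamma$. Taking the $(3,1)$-component of $\gamma\cup h$ gives $[\omega]\cup h=0$, whence
\[
\int_{M'}\omega\wedge\overline{\omega}\wedge g^*\omega_{FS}=0,
\]
where $\omega_{FS}$ is the Fubini--Study form. The integrand is nonnegative. It is positive at every point where $\omega\neq0$ and $g$ is an immersion. Since $g$ is birational, it follows that $\omega=0$. As $\gamma$ is a real class, this proves a).

Let $E$ be as in b). If $\mu$ contracts $E$, then $\gamma^2\cdot E=0$ by the projection formula. Otherwise, $\mu(E)$ is a divisor contracted by $\overline{\pi}$, hence a component of $D$. The restriction of $\beta^2$ to $D$ is the pull-back of $\alpha^2=0$, so again $\gamma^2\cdot E=0$.

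For $\Gamma$ as in c), Lemma \ref{lem:curves} gives $\mu(\Gamma)\subset D$. So $\gamma|_\Gamma$ is the pull-back of $\alpha|_Z$, and $\gamma\cdot\Gamma$ is the degree of $\Gamma\to Z$.
\end{proof}

\subsection{Application of the Hodge index theorem}

\begin{proof}[Proof of Proposition \ref{prop:purity}]
Choose a hypersurface section $R$ of $\overline{Y}$, of some degree $n$, which contains $Z$. Write $g^*R=\sum_ia_iR_i$, where the $R_i$ are prime divisors and $a_i>0$. By Lemma \ref{lem:class} a),
\begin{equation}\label{eq:sum}
\sum_ia_i\,(\gamma^2\cdot R_i)=n\,\gamma^2\cdot h=0.
\end{equation}
By Lemma \ref{lem:class} b), the components contracted by $g$ contribute zero to this sum.

Let $R_i$ be a component which is not contracted, and let $\widetilde{R}_i$ be a smooth projective resolution of it. On $\widetilde{R}_i$, the class $\gamma$ is a rational class of type $(1,1)$, and we have $h^2>0$ and $\gamma\cdot h=0$. By the Hodge index theorem, $\gamma^2\cdot R_i\leq0$, with equality only if $\gamma$ is numerically trivial on $\widetilde{R}_i$. In view of \eqref{eq:sum}, $\gamma$ is therefore numerically trivial on every such $\widetilde{R}_i$.

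Now $Z$ lies on an irreducible component of $R$. This component is a surface, so it is the image of some non-contracted $R_i$. Hence $\widetilde{R}_i$ contains an irreducible curve which is mapped onto $Z$. By Lemma \ref{lem:class} c), $\gamma$ has positive degree on this curve. This is a contradiction.
\end{proof}

\section{Acyclic spaces with finitely generated ring of functions}

In this section, $X$ is a smooth $\Q$-acyclic complex algebraic space of dimension $3$. We first check that the canonical morphism $\pi:X\to Y=\Spec(\Gamma(X,\OO_X))$ is birational and contracts no divisor. This step does not use finite generation.

\begin{lem}\label{lem:divisors}
Every prime divisor on $X$ is the zero locus of a regular function. The restriction of $\pi$ to every affine open subscheme of $X$ is an open immersion.
\end{lem}

\begin{proof}
Let $M$, $D=\bigcup_jD_j$ and $\mu:M'\to M$ be as in \S\ref{par:completion}, with $\overline{Y}$ a point. The restriction $H^1(M)\to H^1(X)=0$ is injective. The first Betti number of a compact complex manifold is a bimeromorphic invariant, so $H^1(M')=0$, and hence $H^1(M',\OO_{M'})=0$.

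Let $E$ be a prime divisor on $X$, with closure $\overline{E}$ in $M$. Since $H^2(X)=0$, the classes of the $D_j$ span $H^2(M)$. So there are integers $n>0$ and $b_j$ such that the divisor $n\overline{E}-\sum_jb_jD_j$ has zero class in $H^2(M,\mathbb{Z})$. Its pull-back to $M'$ is then principal. Pushing forward by $\mu$ and restricting to $X$, we see that $nE$ is the divisor of a rational function. This function is regular because $X$ is smooth.

Now let $V\subset X$ be a nonempty affine open subscheme. By the first assertion, there is a regular function $f$ on $X$ whose zero locus is the union of the two-dimensional components of $X\setminus V$. The complement of $V$ in $X_f=\{f\neq0\}$ has codimension at least $2$. So
\[
\Gamma(X,\OO_X)_f=\Gamma(X_f,\OO_X)=\Gamma(V,\OO_X),
\]
which means that $\pi$ maps $V$ isomorphically onto the principal open subset $Y_f$.
\end{proof}

\begin{proof}[Proof of Theorem B]
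Suppose that $\Gamma(X,\OO_X)$ is finitely generated. It is integrally closed, so $Y$ is a normal affine variety. By Lemma \ref{lem:divisors} and \S\ref{par:schematic}, $\pi$ is birational and is a local isomorphism outside a closed subset of $X$ of dimension at most $1$. In particular, it contracts no divisor, and Proposition \ref{prop:purity} applies.

Assume that $\pi$ is not proper. Then its non-properness locus contains a prime divisor $W\subset Y$. With the notation of \S\ref{par:setup}, the morphism $\overline{\pi}$ is an isomorphism over the generic point of $W$, because $Y$ is normal. The unique point of $M$ above it lies in $D$. So no divisor of $X$ dominates $W$. Since no divisor is contracted, $\pi^{-1}(W)$ has codimension at least $2$ in $X$.

On the other hand, $\OO_Y$ is a proper subsheaf of the coherent sheaf $\OO_Y(W)$, and $Y$ is affine. So there is a rational function which is regular on $Y\setminus W$ and has a pole along $W$. Its pull-back is regular outside $\pi^{-1}(W)$, hence on all of $X$. It thus belongs to $\Gamma(X,\OO_X)=\Gamma(Y,\OO_Y)$, which is absurd.

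So $\pi$ is proper and birational. By Zariski's main theorem, its exceptional locus is the union of its fibers of positive dimension. This locus has dimension at most $1$, so it is a finite union of complete curves. If $X$ is a scheme, then $\pi$ is quasi-finite by Lemma \ref{lem:divisors}, hence an isomorphism. The converse is clear.
\end{proof}

\end{document}
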